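# Harmonic currents of Riccati foliations via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alkateeb and Rebelo described the minimal set and the directed harmonic currents of Riccati foliations of $\mathbb P^2$ with elliptic local holonomy and Fuchsian or quasifuchsian global holonomy. We give a short proof that uses no resolution of singularities and no ergodic theory. Uniqueness of the current follows from the maximum principle. Two clauses of the original statement are false as printed. We prove their corrected forms, under the original hypotheses, and show that the corrections are necessary.

## 1. The theorem

Let $\sigma:M\to\mathbb P^2$ be the blow-up of a point $o$, with exceptional curve $E$ and ruling $\pi:M\to\mathbb P^1$. A foliation $\mathcal F$ of $\mathbb P^2$ is *Riccati* if its lift to $M$ is transverse to all fibres of $\pi$ except finitely many invariant ones. These lie over points $a_1,\dots,a_k$, and their images are lines $C_1,\dots,C_k$ through $o$. We assume the hypotheses of [AR, Theorem A].

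- Each invariant fibre is *simple*: near it the foliation is given by $x\partial_x+(c_0(x)+c_1(x)y+c_2(x)y^2)\partial_y$, with $c_j$ holomorphic.
- The holonomy around each $a_i$ is elliptic, and in particular is not the identity.
- The holonomy group $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$ is Fuchsian or quasifuchsian of the first kind. That is, $\Gamma$ is discrete, its limit set $\Lambda$ is a Jordan curve, and $\Gamma$ preserves each side of $\Lambda$. As in [AR], "quasifuchsian" means that $\Lambda$ is not a circle.

A *harmonic current* will mean a positive $\partial\bar\partial$-closed $(1,1)$-current on $\mathbb P^2$ directed by $\mathcal F$.

We shall see that near the $i$-th invariant fibre the foliation is $x\partial_x+\lambda_i y\partial_y$, with $\lambda_i=n_i/m_i>0$ in lowest terms. Let $p_i\in M$ be the point $x=y=0$.

**Theorem.** *There is a compact set $\widetilde L\subset M$, with image $L=\sigma(\widetilde L)$, such that the following hold.*

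**(a)** *$L$ is invariant and has topological dimension $3$. Every leaf in $L$ is dense in $L$.*

**(b)** *$\widetilde L$ is a topological $3$-manifold except at exactly the $k$ points $p_i$, which are of orbifold type.*

- *If $\Gamma$ is Fuchsian, $\widetilde L$ is real analytic, smooth outside the $p_i$, and has equation $|y|^{2m_i}=|x|^{2n_i}$ near $p_i$.*
- *If $\Gamma$ is quasifuchsian, $\widetilde L$ and $L$ have Hausdorff dimension greater than $3$.*

*The same local description holds for $L$ away from $o$, hence everywhere if $o\notin L$. In all cases $L$ lies in no proper real algebraic subset of $\mathbb P^2$.*

**(c)** *$L$ carries a nonzero harmonic current $T$, unique up to a factor. It is not closed, and its support is $L$.*

**(d)** *Every harmonic current is $cT+\sum c_i[C_i]$ with $c,c_i\ge0$.*

**(e)** *The geometric self-intersection of $T$ vanishes outside the singular points of $\mathcal F$. More precisely, with $T$ normalised as in §3, it is the measure*
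$$\sum_{i=1}^k\lambda_i\,\delta_{\sigma(p_i)}+\kappa^2\delta_o,$$
*where $\kappa\ge0$, and $\kappa=0$ if $o\notin L$. Its total mass is the Fornæss–Sibony number $\int T\wedge T$.*

The term "orbifold type" is not defined in [AR]. Here it means that the germ is the quotient, by a finite linear group, of a union of complex lines through $0\in\mathbb C^2$. We give the model explicitly.

### The two corrections

Parts (a), (c) and (d) are as in [AR]. The other two parts cannot be proved literally as printed there.

1. In [AR], the local description in (b) is asserted for $L$ on all of $\mathbb P^2$. This rests on their Lemma 4.9, which claims that $\widetilde L\cap E=\emptyset$. That lemma is false. In §6 we give foliations satisfying all the hypotheses for which $L$ has only $k-1$ singular points, or is not real analytic at $o$ although $\Gamma$ is Fuchsian.
2. In [AR], (e) says that $T$ has "zero (geometric) self-intersection". This is true on the regular part of $\mathcal F$. Read as $\int T\wedge T=0$, as in [AR, §5], it is false for every $\mathcal F$, because $\lambda_i>0$. The argument there assumes that self-intersection is unchanged by blowing down.

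### Earlier work and what is new

Guillot [Gu] observed the Levi-flat for Halphen foliations. The only earlier argument I know for the general theorem is that of [AR]. It uses Poincaré–Dulac normal forms, the Camacho–Sad and Mattei–Moussu theorems, resolution of the points $p_i$, growth of leaves, Lebl's theorem [Le], recurrence for harmonic measures [Ga], and the unique ergodicity theorem of Dinh, Nguyên and Sibony [DNS].

For nonsingular foliated bundles, uniqueness of harmonic measures is also known through the foliated geodesic flow [BG], through Brownian motion [DK], and through discretisation and random matrix products [Al]. See also [DD], whose language of harmonic families we use.

None of these results is used below. One holomorphic parametrisation of $L$ replaces the local theory and the resolution. A maximum principle (Proposition 3) and an extension across $E$ (Lemma 4) replace the ergodic theory, and give (c) and (d) together. This proof, the formula in (e) and the counterexamples are what is new.

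Several ingredients are borrowed. The Hahn–Banach proof of existence is standard; see [Ca]. The heaviest-atom and rank-one-limit devices come from Furstenberg's theory of stationary measures [Fu]. Non-algebraicity uses Segre varieties, as in [Le]. Counting intersections of perturbed plaques is the method of [FS1].

Apart from textbook facts and the definitions of [FS1, FS2], recalled in §5, we quote two theorems. Neither is needed for (a), (c) or (d).

- **Bishop–Jones** [BJ], extending Bowen's theorem used in [AR]. The limit set of a finitely generated Kleinian group is totally disconnected, is a circle, or has Hausdorff dimension greater than $1$.
- **Gabrielov** (see [BM, §3]). The fibres of a real analytic map, restricted to a relatively compact semianalytic set, have a bounded number of connected components.

## 2. The Levi-flat: proof of (a) and (b)

We use two elementary facts about $\Gamma$.

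**(G1)** Every nonempty closed invariant subset of $\mathbb P^1$ contains $\Lambda$. In particular there is no finite orbit.

**(G2)** An elliptic element of $\Gamma$ has finite order and fixes no point of $\Lambda$. Indeed, it has a fixed point in each of the two discs bounded by $\Lambda$.

**Lemma 1.** *Near an invariant fibre there are bundle coordinates in which the foliation is $x\partial_x+\frac nm y\partial_y$. Here $m\geq 2$ is the order of the local holonomy, and $n>0$ is prime to $m$.*

*Proof.* The Riccati equation is the projectivisation of a system $xY'=A(x)Y$, with $A$ holomorphic and traceless. Let $\pm\lambda/2$ be the eigenvalues of $A(0)$. The trace of the monodromy along $|x|=r$ is independent of $r$. Letting $r\to0$ shows that it equals $2\cos\pi\lambda$. So, up to sign, $\lambda=n/m$ as stated. Since $\lambda\notin\mathbb Z$, a holomorphic gauge transformation makes $A$ constant and diagonal [CL, Ch. 4]. ∎

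Put $B=\mathbb P^1\setminus\{a_1,\dots,a_k\}$. Let $X^\circ\to B$ be the Galois cover, with group $\Gamma$, defined by the kernel of the holonomy. Filling in its punctures gives a branched cover $J:X\to\mathbb P^1$, of the form $x=t^{m_i}$ over $a_i$. The group $\Gamma$ acts properly on $X$, with compact quotient $\mathbb P^1$.

Parallel transport along leaves gives a map
$$\Phi:X^\circ\times\mathbb P^1\to\pi^{-1}(B).$$
It is the quotient by the diagonal action of $\Gamma$, and it sends each $X^\circ\times\{w\}$ onto a leaf. Near a point over $a_i$, Lemma 1 gives, after a Möbius change of $w$,
$$\Phi(t,w)=(t^m,\;t^nw),\qquad m=m_i,\ n=n_i. \tag{1}$$
The stabiliser of that point acts by $(t,w)\mapsto(\zeta t,\zeta^{-n}w)$, with $\zeta^m=1$. By (G2), $0,\infty\notin\Lambda$. **So $\Phi$ extends holomorphically to a neighbourhood of $X\times\Lambda$.** Set
$$\widetilde L=\Phi(X\times\Lambda),\qquad f=\sigma\circ\Phi,\qquad f_w=f(\cdot,w).$$
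The set $\widetilde L$ is compact, and it meets the $i$-th invariant fibre only at $p_i$.

Over $B$, the set $\Phi^{-1}(E)$ is the graph of an equivariant holomorphic map $D:X^\circ\to\mathbb P^1$. By (G1), $D$ is not constant. Hence no $f_w$ is constant.

**Proof of (a).** The set $\Sigma=\{o,\sigma(p_1),\dots,\sigma(p_k)\}$ consists of singular points of $\mathcal F$. The set $L\setminus\Sigma$ is a nonempty open part of the $3$-manifold $(X^\circ\times\Lambda)/\Gamma$, so $L$ has dimension $3$. It is the union of the leaves $f_w(X)\setminus\Sigma$, for $w\in\Lambda$. Each is dense in $L$, because $f_w(X)=f(X\times\Gamma w)$ and $\Gamma w$ is dense in $\Lambda$. ∎

**Proof of (b).** Over $B$, the pair $(M,\widetilde L)$ is locally biholomorphic to $\text{disc}\times(\mathbb P^1,\Lambda)$. Near $p_i$,
$$\widetilde L=\{(t^m,t^nw):w\in\Lambda\}.$$
This is the cone over the torus $(S^1\times\Lambda)/(\mathbb Z/m)$, so it is not a manifold at $p_i$. It is the quotient of the union of the lines $\{v=su\}$, $s^n\in\Lambda$, by the group $\mathbb Z/m\times\mathbb Z/n$, through the map $(u,v)\mapsto(u^m,v^n)$.

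If $\Gamma$ is Fuchsian, then in (1) the circle $\Lambda$ is invariant under a nontrivial rotation about $0$. After rescaling $w$ and $y$, it is $|w|=1$, and $\widetilde L$ is $|y|^{2m}=|x|^{2n}$.

If $\Gamma$ is quasifuchsian, then $\dim_H\widetilde L\ge2+\dim_H\Lambda>3$ by Bishop–Jones. The same holds for $L$, since $\dim_HE=2$.

Finally, suppose that a polynomial $P(q,\bar q)$ vanishes on $L$ in an affine chart. Let $\phi$ parametrise the leaf through a point $q=\phi(0)$ of $L\setminus\Sigma$. Expanding $P(\phi(t),\overline{\phi(t)})=0$ in $t$ and $\bar t$ gives $P(\phi(t),\bar q)=0$. So the holomorphic polynomial $P(\cdot,\bar q)$ vanishes on the leaf, and hence on $L$. No complex curve contains $L$, so $P(\cdot,\bar q)=0$. Its coefficients are then polynomials in $\bar q$ that vanish on $L$. They are zero for the same reason, so $P=0$. ∎

## 3. Construction of the current

Fix a $\Gamma$-invariant area form $\omega$ on $X$. For a function $u(z,w)$, with $z\in X$, put $\Delta u=i\partial_z\bar\partial_zu/\omega$. The next lemma is the usual local description of directed harmonic currents.

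**Lemma 2.** *Let $\eta$ be a positive Radon measure on an open set $W\subset X\times\mathbb P^1$, with $\int\Delta\psi\,d\eta=0$ for all $\psi\in C_c^\infty(W)$. Then $\eta=h(z,w)\,\omega(z)\,\nu(dw)$, where $\nu$ is a finite measure on $\mathbb P^1$, and $h\ge0$ is measurable and harmonic in $z$.*

*Proof.* Let $\nu$ be the projection of a finite measure equivalent to $\eta$, and disintegrate $\eta=\int\eta_w\,d\nu(w)$. Testing on products $\psi_1(z)\psi_2(w)$ from a countable dense family gives $\Delta\eta_w=0$ for almost every $w$. Apply Weyl's lemma. ∎

The space $Z=(X\times\Lambda)/\Gamma$ is compact. Consider the smooth real invariant functions $u$ defined near $X\times\Lambda$. Each has a maximum on $Z$, where $\Delta u\le0$. So the functions $\Delta u$ form a subspace of $C(Z)$ that misses the open cone of strictly positive functions. By Hahn–Banach, some nonzero positive measure $\eta_0$ on $Z$ annihilates them all. Define
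$$\langle T,\alpha\rangle=\int_Z\frac{f_w^*\alpha}{\omega}\,d\eta_0 .$$
This current is positive and directed. It is $\partial\bar\partial$-closed on all of $\mathbb P^2$, because we may take $u=\varphi\circ f$ for any smooth real function $\varphi$.

Lift $\eta_0$ to the invariant measure $\eta$ on $X\times\mathbb P^1$ given by $\int\psi\,d\eta=\int\sum_\gamma\psi\circ\gamma\,d\eta_0$. Lemma 2 gives $\eta=h\,\omega\,\nu$, with $\nu$ carried by $\Lambda$. By the mean value property, the measures $\nu_z=h(z,\cdot)\nu$ are finite and depend harmonically on $z$. Invariance of $\eta$ gives $\nu_{\gamma z}=\gamma_*\nu_z$.

The total mass of $\nu_z$ is an invariant harmonic function on $X$, hence constant. **We normalise $T$ so that every $\nu_z$ is a probability measure.** We may also take $\nu=\nu_{z_0}$ and $h(z_0,\cdot)=1$ for some $z_0$. By Harnack's inequality, $h$ is then positive, and bounded on $K\times\Lambda$ for each compact $K\subset X$.

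Choose $\chi\in C_c^\infty(X)$ with $\chi\ge0$ and $\sum_\gamma\chi\circ\gamma=1$. Then
$$\langle T,\alpha\rangle=\int_\Lambda\Big(\int_X\chi\,h(\cdot,w)\,f_w^*\alpha\Big)d\nu(w). \tag{2}$$

The measures $\gamma_*\nu=\nu_{\gamma z_0}$ are equivalent to $\nu$. So $\operatorname{supp}\nu=\Lambda$ by (G1), and $\operatorname{supp}T=L$. Also, $T$ gives no mass to the lines $C_i$, since each $f_w^{-1}(C_i)$ is discrete.

## 4. Uniqueness: proof of (c) and (d)

We use the following form of Liouville's theorem.

**(L)** An invariant subharmonic function on $X^\circ$ that is bounded above is constant.

Indeed, such a function descends to $B$ and extends subharmonically to $\mathbb P^1$.

A *harmonic family* is a family $(\mu_z)_{z\in X^\circ}$ of signed measures on $\mathbb P^1$, of uniformly bounded total variation, such that $\mu_{\gamma z}=\gamma_*\mu_z$ and $z\mapsto\mu_z(\varphi)$ is harmonic for every bounded Borel function $\varphi$.

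**Proposition 3.** *The family $(\nu_z)$ is the only harmonic family of probability measures. The measures $\nu_z$ have no atoms, and they are not all equal.*

*Proof.* Let $(\mu_z)$ be a harmonic family, and fix $z_1\in X^\circ$. Let $\mathcal A$ be a uniformly bounded set of real Borel functions, stable under $\varphi\mapsto\varphi\circ\gamma$ for $\gamma\in\Gamma$. We claim:

$(*)$ *If $\varphi\in\mathcal A$ maximises $\mu_{z_1}(\varphi)$, then so does $\varphi\circ\gamma$ for every $\gamma\in\Gamma$.*

The function $s(z)=\sup_{\psi\in\mathcal A}\mu_z(\psi)$ is invariant. As a supremum of uniformly bounded harmonic functions, it is bounded, continuous and subharmonic. By (L) it is constant. So the harmonic function $\mu_z(\varphi)\le s$ attains its maximum at $z_1$, and is constant. Thus $\mu_{z_1}(\varphi\circ\gamma)=\mu_{\gamma z_1}(\varphi)=s$, which proves $(*)$.

*No atoms.* Apply $(*)$ to any harmonic family of probability measures, with $\mathcal A$ the indicator functions of points. If there were atoms, the heaviest ones would form a finite invariant set. This contradicts (G1).

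*Contraction.* Let $g_j\to\infty$ in $\mathrm{PSL}_2(\mathbb C)$. After scaling the matrices to norm one, a subsequence converges to a matrix of rank one. Along it, $g_j$ converges to a constant $a\in\mathbb P^1$ at every point but at most one. So, for $\mu$ without atoms and $\varphi$ continuous,
$$\mu(\varphi\circ g_j)\to\varphi(a)\,\mu(\mathbb P^1). \tag{3}$$

*Uniqueness.* Let $\mu_z$ be the difference of two harmonic families of probability measures. Suppose that $\mu_{z_1}(\varphi)>0$ for some $z_1$ and some continuous $\varphi$. By (3), the continuous function $g\mapsto\mu_{z_1}(\varphi\circ g)$ tends to $0$ at infinity in $\mathrm{PSL}_2(\mathbb C)$. So its maximum is attained, on a compact set. By $(*)$, with $\mathcal A=\{\varphi\circ g: g\in\mathrm{PSL}_2(\mathbb C)\}$, this set contains a coset $g\Gamma$. But $\Gamma$ is unbounded. Hence $\mu_z=0$ for all $z$.

Finally, if the $\nu_z$ were all equal, they would be $\Gamma$-invariant. By (3) they would be a Dirac mass, which we have excluded. ∎

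**Lemma 4.** *Every harmonic current $S$ equals $cT$ on $U=\mathbb P^2\setminus\bigcup C_i$, for some $c\ge0$.*

*Proof.* The map $f$ presents $U$ as $W/\Gamma$, where
$$W=\{(z,w)\in X^\circ\times\mathbb P^1:w\ne D(z)\}.$$
Since $S$ is directed, $S|_U$ is determined by the invariant measure $\eta'=f^*S\wedge\omega$ on $W$. Since $\partial\bar\partial S=0$, Lemma 2 gives $\eta'=h'\,\omega\,\nu'$. Each $h'(\cdot,w)$ is nonnegative and harmonic off the discrete set $D^{-1}(w)$, so it extends to a superharmonic function on $X^\circ$. Put $\nu'_z=h'(z,\cdot)\nu'$.

We check that the total mass of $\nu'_z$ is locally integrable in $z$. In a small coordinate disc $V$, choose $z_1,z_2$ with $D(z_1)\ne D(z_2)$. The super-mean inequality, on discs centred at $z_1$ and $z_2$ that contain $V$, gives
$$\int_Vh'(\cdot,w)\,\omega\le C\min\{h'(z_1,w),\,h'(z_2,w)\},$$
with $C$ independent of $w$. By the mean value property and the local finiteness of $\eta'$, the function $h'(z_j,\cdot)$ is locally $\nu'$-integrable off $D(z_j)$. So the minimum is integrable on $\mathbb P^1$, as required.

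Consequently, for Borel $0\le\varphi\le1$, both $\nu'_z(\varphi)$ and $\nu'_z(1-\varphi)$ are superharmonic in $z$. Superharmonic functions that agree almost everywhere are equal, so invariance of $\eta'$ gives $\nu'_{\gamma z}=\gamma_*\nu'_z$. By (L), the sum of the two functions is a constant $c$. Hence both are harmonic. Proposition 3 now gives $\nu'_z=c\nu_z$, that is, $\eta'=c\eta$ on $W$. ∎

**Proof of (d).** With $S$ and $c$ as above, put $R=S-cT$. Since $T$ gives no mass to the lines, $R$ is the restriction of $S$ to $\bigcup C_i$. It is therefore positive, as well as $\partial\bar\partial$-closed.

Choose affine coordinates with $C_i\setminus\{o\}=\{x=0\}$, and work near this line. Testing $\partial\bar\partial R=0$ on functions $|x|^2\psi$ gives $R\wedge i\,dx\wedge d\bar x=0$. By positivity, $R=\rho\,[x=0]$ for a positive measure $\rho$ on $\mathbb C$. Testing on functions of $y$ shows that $\rho$ is harmonic. So it is a constant $c_i\ge0$.

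The remainder $R-\sum c_i[C_i]$ is positive, $\partial\bar\partial$-closed and supported at $o$. Testing on a function that is strictly plurisubharmonic near $o$ shows that it is zero. ∎

**Proof of (c).** Existence and the support were obtained in §3. Uniqueness follows from (d), since $L$ contains no $C_i$. If $T$ were closed, almost every $h(\cdot,w)$ would be constant. The $\nu_z$ would then all be equal, contrary to Proposition 3. ∎

## 5. Self-intersection: proof of (e)

Fornæss and Sibony intersect the plaques of $T$ with those of $g_*T$, for an automorphism $g$ of $\mathbb P^2$ near the identity. Each intersection point is weighted by the two harmonic densities ([FS1]; [FS2, formula (1)]). In terms of (2), this gives the measure
$$I_g=\iint I_g^{w,w'}d\nu(w)\,d\nu(w'),\qquad 
I_g^{w,w'}=\sum_{(z,z')}\chi(z)h(z,w)\,\chi(z')h(z',w')\,\delta_{f_w(z)} .$$
The sum is over the isolated solutions of $f_w(z)=g\,f_{w'}(z')$, counted with multiplicity. The *geometric self-intersection* is the weak limit of $I_g$ as $g\to\mathrm{id}$.

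**The limit is $I_{\rm id}$.** The equation $f_w(z)=gf_{w'}(z')$ is analytic in $(z,z',w,w',g)$. By Gabrielov's theorem, the number of its isolated solutions in a fixed neighbourhood of $(\operatorname{supp}\chi)^2$ is bounded, uniformly for $w,w'\in\Lambda$ and $g$ near the identity. The same bound holds with multiplicities, because by Sard's theorem a generic perturbation of $g$ splits multiple solutions into simple ones. So the masses of the $I_g^{w,w'}$ are uniformly bounded.

Since $\nu$ has no atoms, almost every pair satisfies $w'\notin\Gamma w$. For such a pair the two leaves are distinct, so $f_w$ and $f_{w'}$ meet only over $\Sigma$. In particular, all solutions for $g=\mathrm{id}$ are isolated. Conservation of intersection numbers gives $I_g^{w,w'}\to I_{\rm id}^{w,w'}$. By dominated convergence, $I_g\to I_{\rm id}$, and this measure is carried by $\Sigma$. This proves the vanishing statement.

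**The masses.** Let $e_w(z)$ be the order of contact of $\Phi(\cdot,w)$ with $E$ at $z$, taken to be $0$ if $\Phi(z,w)\notin E$. By Noether's blow-up formula, the multiplicity of $(z,z')$ in $\mathbb P^2$ is its multiplicity in $M$ plus $e_w(z)e_{w'}(z')$. The second term contributes $\kappa^2\delta_o$, where
$$\kappa=\int\sum_z\chi(z)h(z,w)e_w(z)\,d\nu(w).$$
Clearly $\kappa=0$ if $o\notin L$.

In $M$, the two curves meet exactly when $z$ and $z'$ lie over the same $a_i$. By (1), the two germs are then $(t^m,ct^n)$ and $(t^m,c't^n)$, with $c^m\ne c'^m$. Substituting the first into $y^m-c'^mx^n$ shows that the multiplicity is $mn$. Moreover $\int h(z,\cdot)\,d\nu=1$, and $\sum_{J(z)=a_i}\chi(z)=1/m$ because the stabilisers have order $m$. So the contribution at $\sigma(p_i)$ is $mn/m^2=\lambda_i$.

**The total mass.** Let $\rho_\varepsilon$ be a smooth approximate identity on $\mathrm U(3)$, and let $T_\varepsilon$ be the smooth form $\int\rho_\varepsilon(g)\,g_*T\,dg$. The number $\int T\wedge T$ of [FS1, §2.2] equals $\lim\langle T,T_\varepsilon\rangle$.

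For fixed $w,w'$, the set $\{(z,z',g):f_w(z)=gf_{w'}(z')\}$ is a manifold, since $\mathrm U(3)$ acts transitively. Integrate the weights against $\rho_\varepsilon\,dg$ over this manifold, once by projecting to $z$ and once by projecting to $g$. After integration in $w,w'$, this gives the kinematic formula
$$\langle T,T_\varepsilon\rangle=\int\rho_\varepsilon(g)\,I_g(\mathbb P^2)\,dg.$$
Hence $\int T\wedge T=\sum\lambda_i+\kappa^2$. The theorem is proved. ∎

## 6. Why (b) must be corrected at $o$

This section is not needed for the proof of the theorem.

Let $\Gamma$ be Fuchsian or quasifuchsian, and let $\Omega$ be one side of $\Lambda$. Assume that $\Omega/\Gamma$ is a compact sphere with $k$ cone points $a_i$, of orders $m_i$. Remove the elliptic fixed points from $\Omega$ to get $\Omega^\circ$, and give $(\Omega^\circ\times\mathbb P^1)/\Gamma$ the horizontal foliation.

Fix integers $d_i\ge0$. At a fixed point over $a_i$, take a Möbius coordinate $t$ centred there, in which the stabiliser acts by rotations. On the second factor use the reciprocal coordinate $w$. Glue in a fibre by formula (1), with $n_i=1+d_im_i$. This gives a $\mathbb P^1$-bundle $M$ over $\mathbb P^1$ and a Riccati foliation with simple fibres, elliptic local holonomy and holonomy group $\Gamma$. Here $X=\Omega$.

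The diagonal closes up to a section $A$, with equation $y=x^{d_i}$ near $a_i$. Therefore
$$A\cap\widetilde L=\{p_i:d_i>0\}.$$
The tangent bundle of the foliation is the pull-back of $T\mathbb P^1(-\sum a_i)$. Mapping it to the normal bundle of a non-invariant section shows that the section has self-intersection $2-k$ plus its number of tangencies. The section $A$ has a tangency of order $d_i$ over $a_i$, and no others. So
$$A^2=2-k+\sum d_i .$$
If $A^2=\pm1$, then $M$ is the blow-up of $\mathbb P^2$ at a point, and all the hypotheses of §1 hold.

**Example 1: $o\notin L$.** Take $k=3$ and all $d_i=0$. Then $E=A$ misses $\widetilde L$. So (b) holds as printed in [AR], while $\int T\wedge T=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}$.

**Example 2: too few singular points.** Take $k=5$ and $d=(1,1,0,0,0)$, with $\Gamma$ Fuchsian or quasifuchsian. Then $E=A$ meets $\widetilde L$ exactly at $p_1$ and $p_2$. So $L$ is $\widetilde L$ with these two points identified. It has four singular points, not five.

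**Example 3: $L$ is not real analytic.** Take $k=3$ and $d=(2,0,0)$, with $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ and $\Omega$ the upper half-plane $\mathbb H$. Now $A^2=1$, so $E\ne A$, and $D$ is not the identity.

Since $E^2=2-k$, the curve $E$ is everywhere transverse to the foliation and avoids its singular points. By (1), $D$ extends to $\mathbb H$ and fixes every elliptic fixed point in $\mathbb H$. By Schwarz's lemma, $D(\mathbb H)\not\subset\mathbb H$. Hence $D$ is real along some arc. For each $z$ on this arc, $L$ contains a smooth complex curve through $o$ with tangent direction $J(z)$.

Suppose that a nonzero real analytic germ at $o$ vanishes on $L$. Its lowest-order homogeneous part vanishes on these tangent lines, and so does each bihomogeneous component of that part. So there is a nonzero bihomogeneous polynomial $P$ with $P(J(z),\overline{J(z)})=0$ on the arc.

On the lower half-plane $\mathbb H^-$, put $J^*(z')=\overline{J(\bar z')}$ and $D^*(z')=\overline{D(\bar z')}$. The complex curves
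$$Y_1=\{P(J(z),J^*(z'))=0\},\qquad Y_2=\{D(z)=D^*(z')\}$$
in $\mathbb H\times\mathbb H^-$ both contain $(z,\bar z)$ for $z$ on the arc. So they share an irreducible component $Y$.

The group $\Gamma\times\Gamma$ acts on $Y_1$ with compact quotient, and the components of $Y_1$ are locally finite. So the stabiliser of $Y$ acts on $Y$ with compact quotient. If $(\gamma,\gamma')$ stabilises $Y$, then $\gamma D(z)=\gamma'D(z)$ on $Y$. Since $D(z)$ is not constant on $Y$, we get $\gamma=\gamma'$. The function
$$\log\frac{|z-z'|^2}{\operatorname{Im}z\,|\operatorname{Im}z'|}$$
is invariant under such pairs, so it has a maximum on $Y$. It is also strictly plurisubharmonic, which is a contradiction. Thus the germ of $L$ at $o$ lies in no proper real analytic set.

## References

[AR] M. Alkateeb, J. Rebelo, *Examples of harmonic foliated currents and singular Levi-flats on the projective plane*, arXiv:2304.03744.

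[Al] S. Alvarez, *Discretization of harmonic measures for foliated bundles*, arXiv:1206.5690.

[BG] C. Bonatti, X. Gómez-Mont, *Sur le comportement statistique des feuilles de certains feuilletages holomorphes*, Monogr. Enseign. Math. 38 (2001), 15–41.

[BJ] C. Bishop, P. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. 179 (1997), 1–39.

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[Ca] A. Candel, *The harmonic measures of Lucy Garnett*, Adv. Math. 176 (2003), 187–247.

[CL] E. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[DD] B. Deroin, R. Dujardin, *Complex projective structures: Lyapunov exponent, degree and harmonic measure*, arXiv:1308.0541.

[DK] B. Deroin, V. Kleptsyn, *Random conformal dynamical systems*, Geom. Funct. Anal. 17 (2007), 1043–1105.

[DNS] T.-C. Dinh, V.-A. Nguyên, N. Sibony, *Unique ergodicity for foliations on compact Kähler surfaces*, Duke Math. J. 171 (2022), 2627–2698.

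[FS1] J. E. Fornæss, N. Sibony, *Harmonic currents of finite energy and laminations*, Geom. Funct. Anal. 15 (2005), 962–1003. Section numbers refer to arXiv:math/0402432.

[FS2] J. E. Fornæss, N. Sibony, *Unique ergodicity of harmonic currents on singular foliations of $\mathbb P^2$*, Geom. Funct. Anal. 19 (2010), 1334–1377; arXiv:math/0606744.

[Fu] H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.

[Ga] L. Garnett, *Foliations, the ergodic theorem and Brownian motion*, J. Funct. Anal. 51 (1983), 285–311.

[Gu] A. Guillot, *Sur les équations d'Halphen et les actions de $\mathrm{SL}_2(\mathbb C)$*, Publ. Math. IHÉS 105 (2007), 221–294.

[Le] J. Lebl, *Algebraic Levi-flat hypervarieties in complex projective space*, J. Geom. Anal. 22 (2012), 410–432.
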